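\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ghat}{\widehat{G}}
\newcommand{\tr}{\operatorname{tr}}

\title{Random Balanced Cayley Complexes: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y_{A,k}$ be the balanced $k$-dimensional Cayley complex of a subset $A$ of a group $G$ with $n$ elements, and let $D$ be the sum of the irreducible character degrees of $G$. Meshulam proved that if $A$ is a random set of size $m=\lceil 9k^2\log D/\epsilon^2\rceil$ and $n>10^6(k/\epsilon)^8$, then the spectral gap $\mu_{k-1}(Y_{A,k})$ falls below $(1-\epsilon)m$ with probability less than $6/n$. We give a short elementary proof that
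\[
\Pr\big[\,\mu_{k-1}(Y_{A,k})<(1-\epsilon)m\,\big]<\frac{2}{n}
\]
whenever $m\le n$. It consists of reading off the entries of a reweighted Laplacian, and counting the words in which no letter occurs exactly once.
\end{abstract}

\section{Introduction}
\label{s:intro}

The expansion of a graph is governed by its \emph{spectral gap}, the second smallest eigenvalue of its Laplacian. Alon and Roichman \cite{AR} showed that in every finite group, logarithmically many random elements are likely to give a Cayley graph whose gap is close to its degree.

Fix a group $G$ of order $n\ge 2$. We write $\ghat$ for a complete set of inequivalent irreducible unitary representations of $G$, $\ghat_+$ for the nontrivial ones, and $d_\rho$ for the degree of $\rho$. Put $D=\sum_{\rho\in\ghat}d_\rho$. Logarithms are natural, and the norm of a matrix is its operator norm. Landau and Russell \cite{LR} and Loh and Schulman \cite{LS} reproved the Alon--Roichman theorem by means of matrix concentration inequalities, with $\log D$ in place of $\log n$.

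In higher dimensions, the gap of a $k$-dimensional complex $X$ is the least eigenvalue $\mu_{k-1}(X)$ of its reduced Laplacian on $(k-1)$-cochains (see Section \ref{s:prelim}). An Alon--Roichman theorem for this parameter was found by Beit-Aharon and Meshulam \cite{BAM} for sum complexes over abelian groups, and by Meshulam \cite{M} for the following complexes over arbitrary groups.

Let $k\ge1$ and $\emptyset\ne A\subset G$. The vertex set of the \emph{balanced Cayley complex} $Y_{A,k}$ is the union of the classes $V_i=\{i\}\times G$, $1\le i\le k+1$. Its simplices are all sets of at most $k$ vertices from distinct classes, together with the sets $\{(1,x_1),\ldots,(k+1,x_{k+1})\}$ for which $x_1\cdots x_{k+1}\in A$. Define
\[
\nu(A)=\max_{\rho\in\ghat_+}\Big\|\sum_{a\in A}\rho(a)\Big\|.
\]
This note gives new proofs of the two theorems of \cite{M} on the gap of $Y_{A,k}$. The first is deterministic.

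\begin{theorem}[{\cite[Theorem 1.5]{M}}]
\label{t:gap}
$\mu_{k-1}(Y_{A,k})\ge |A|-k\,\nu(A)$.
\end{theorem}

The second is the main theorem of \cite{M}, which we obtain in a slightly stronger form.

\begin{theorem}
\label{t:main}
Let $k\ge 1$ and $\epsilon>0$, and assume that $m=\left\lceil 9k^2\log D/\epsilon^2\right\rceil$ is at most $n$. If $A$ is chosen uniformly among the $m$-subsets of $G$, then
\[
\Pr\big[\,\mu_{k-1}(Y_{A,k})<(1-\epsilon)m\,\big]<\frac{2}{n}.
\]
\end{theorem}

In \cite[Theorem 1.6]{M} the bound is $6/n$, under the hypothesis $n>10^6(k/\epsilon)^8$. That hypothesis implies ours, since it gives $m\le\lceil n^{1/4}\log n\rceil\le n$.

\begin{remark}
The only earlier proof known to us is that of \cite{M}. It uses the Hodge decomposition and the Laplacian spectra of joins to reduce to cycles, Garland's inequality to reduce to links, and a Parseval computation to bound the gap of a link. It then applies Tropp's matrix Bernstein inequality \cite{T12}, which rests on Lieb's concavity theorem, and conditions on the sample having no repetitions.

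Here the first three steps are replaced by one observation: when the lower Laplacian is given weight $|A|/n$, every off-diagonal block of the Laplacian has norm exactly $\nu(A)$. The matrix Bernstein inequality is replaced by the generating function $(e^t-t)^m$, and the conditioning by Jensen's inequality. Beyond basic linear algebra and probability, we use only the decomposition of the regular representation.
\end{remark}

\begin{remark}
Several ideas below are borrowed. Grouping the entries of a Laplacian by faces of codimension two goes back to Garland \cite{G}; see \cite{GW} for a version for adjacency matrices and \cite{O} for partite complexes. The cancellation between upper and lower Laplacians is familiar for complexes with a complete skeleton \cite{PRT}. The change of variables in Claim \ref{c:blocks} is essentially the identification of links in \cite{M}. Expanding a trace into words, and exploiting a letter that occurs just once, is the original method of \cite{AR}, following Broder and Shamir \cite{BS}; for moment methods for general sums of random matrices see \cite{B,T15}. The comparison of sampling with and without replacement is due to Hoeffding \cite{H}, and was applied to matrices in \cite{GN}. We prove it with the coupling of \cite{LP,BPS}.
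\end{remark}

Section \ref{s:prelim} fixes notation. Theorem \ref{t:gap} is proved in Section \ref{s:gap} and Theorem \ref{t:main} in Section \ref{s:random}. Section \ref{s:con} comments on the scope of the argument.

\section{Laplacians and Representations}
\label{s:prelim}

Let $X$ be a finite complex with linearly ordered vertices, and let $X(j)$ be its set of $j$-simplices, where $X(-1)=\{\emptyset\}$. Put $(\eta:\sigma)=(-1)^{r-1}$ if $\sigma$ is obtained by deleting the $r$-th vertex of $\eta$, and $(\eta:\sigma)=0$ if $\sigma\not\subset\eta$. The coboundary $d_j$ is the $X(j+1)\times X(j)$ matrix with entries $(\eta:\sigma)$. The reduced Laplacian on $\mathbb{R}^{X(k-1)}$ is $L=L^++L^-$, where
\[
L^+=d_{k-1}^*d_{k-1},\qquad L^-=d_{k-2}d_{k-2}^*
\]
are positive semidefinite. Thus $L^+(\sigma,\sigma)$ counts the $k$-simplices containing $\sigma$. For $\sigma\ne\sigma'$, both matrices vanish at $(\sigma,\sigma')$ unless $\tau=\sigma\cap\sigma'$ has $k-1$ vertices. In that case, with $\eta=\sigma\cup\sigma'$,
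\begin{equation}
\label{e:entries}
L^+(\sigma,\sigma')=(\eta:\sigma)(\eta:\sigma')\,1_{X(k)}(\eta),\qquad
L^-(\sigma,\sigma')=(\sigma:\tau)(\sigma':\tau).
\end{equation}

Let $R$ be the left regular representation of $G$ on $\mathbb{C}^G$. It is the orthogonal sum of the constants and of $d_\rho$ copies of each $\rho\in\ghat_+$ (see \cite[Lecture 2]{FH}). The all-ones matrix $J=\sum_{g\in G}R(g)$ vanishes on the orthogonal complement of the constants. Hence
\begin{equation}
\label{e:rep}
n=\sum_{\rho\in\ghat}d_\rho^2\le D^2,\qquad\qquad \sum_{g\in G}\rho(g)=0\quad(\rho\in\ghat_+).
\end{equation}
The matrix $B=\sum_{a\in A}R(a)-\frac{|A|}{n}J$ kills the constants and acts as $\sum_{a\in A}\rho(a)$ on each copy of $\rho\in\ghat_+$. Its entries and norm are therefore
\begin{equation}
\label{e:B}
B(g,h)=1_A(gh^{-1})-\frac{|A|}{n},\qquad\qquad \|B\|=\nu(A).
\end{equation}

\section{The Laplacian of $Y_{A,k}$ in Block Form}
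\label{s:gap}

Let $m=|A|$, and order the vertices of $Y_{A,k}$ so that $V_1<\cdots<V_{k+1}$. We derive Theorem \ref{t:gap} from the block structure of the symmetric matrix
\[
M=L^++\frac{m}{n}L^-.
\]
A $(k-1)$-simplex misses exactly one class $V_i$; call $i$ its \emph{type}. Let $M_{ij}$ be the block of $M$ with rows of type $i$ and columns of type $j$.

\begin{claim}
\label{c:blocks}
Each $M_{ii}-mI$ is positive semidefinite, and $\|M_{ij}\|=\nu(A)$ for $i\ne j$.
\end{claim}

\begin{proof}
Every $(k-1)$-simplex lies in exactly $m$ simplices of dimension $k$, and no $k$-simplex has two faces of the same type. So the diagonal blocks of $L^+$ equal $mI$. Those of $L^-$ are positive semidefinite, which gives the first assertion.

Now let $i<j$. An entry $M(\sigma,\sigma')$ of $M_{ji}$ vanishes unless
\[
\sigma=\tau\cup\{(i,x_i)\},\qquad \sigma'=\tau\cup\{(j,x_j)\},\qquad \tau=\{(l,x_l):l\ne i,j\}
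\]
for some $x_1,\ldots,x_{k+1}\in G$. In that case (\ref{e:entries}) and (\ref{e:B}) give
\[
M(\sigma,\sigma')=(-1)^{j-1}(-1)^{i-1}1_A(x_1\cdots x_{k+1})+\frac mn(-1)^{i-1}(-1)^{j-2}=(-1)^{i+j}B(g,h),
\]
where $g=x_1\cdots x_i$ and $h=(x_{i+1}\cdots x_{k+1})^{-1}$. For fixed $\tau$, the maps $x_i\mapsto g$ and $x_j\mapsto h$ are permutations of $G$. Thus, up to the order of its rows and columns, $M_{ji}$ is a direct sum of copies of $(-1)^{i+j}B$, one for each $\tau$. Hence $\|M_{ij}\|=\|M_{ji}\|=\|B\|=\nu(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}]
Split a $(k-1)$-cochain $\phi$ by type into $\phi_1,\ldots,\phi_{k+1}$. The matrix $L-M=(1-\frac mn)L^-$ is positive semidefinite, so Claim \ref{c:blocks} and the inequality $ab\le(a^2+b^2)/2$ yield
\[
(L\phi,\phi)\ge(M\phi,\phi)\ge m\sum_i\|\phi_i\|^2-\nu(A)\sum_{i\ne j}\|\phi_i\|\,\|\phi_j\|\ge\big(m-k\,\nu(A)\big)\|\phi\|^2.\qedhere
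\]
\end{proof}

\section{Word Counting and the Gap of a Random $Y_{A,k}$}
\label{s:random}

To deduce Theorem \ref{t:main} we need the following estimate.

\begin{proposition}
\label{p:cosh}
Let $1\le m\le n$ and let $A$ be a uniformly random $m$-subset of $G$. Then for $t\ge0$
\[
E\big[\cosh(t\,\nu(A))\big]\le D\,(e^t-t)^m.
\]
\end{proposition}

\begin{proof}
The unitary representation $\pi=\bigoplus_{\rho\in\ghat_+}\rho$ has degree $D-1$, and $\nu(A)=\|\sum_{a\in A}\pi(a)\|$. Draw $a_1,\ldots,a_m\in G$ independently and uniformly, and put $U_i=\pi(a_i)$ and $S=U_1+\cdots+U_m$. By (\ref{e:rep}), $E[U_i]=E[U_i^*]=0$.

Choose $A$ uniformly among the $m$-sets that contain all the $a_i$. The joint law of $(a_1,\ldots,a_m,A)$ is invariant under every permutation of the set $G$. Hence $A$ is a uniform $m$-set, and given $A$, each $a_i$ is uniform in $A$. It follows that $E[S\mid A]=\sum_{a\in A}\pi(a)$. For even $q\ge2$, Jensen's inequality now gives
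\[
E\big[\nu(A)^q\big]\le E\big[\|S\|^q\big]\le E\big[\tr\,(SS^*)^{q/2}\big]
=\sum_{w\in\{1,\ldots,m\}^q}E\big[\tr\big(U_{w_1}U_{w_2}^*\cdots U_{w_{q-1}}U_{w_q}^*\big)\big].
\]
If a letter $i$ occurs exactly once in the word $w$, then averaging over $a_i$ first shows that the term of $w$ is zero. Every other term is the expected trace of a unitary matrix, so its absolute value is at most $D$. Therefore
\begin{equation}
\label{e:moment}
E\big[\nu(A)^q\big]\le D\,N_q,
\end{equation}
where $N_q$ is the number of words in $\{1,\ldots,m\}^q$ in which no letter occurs exactly once. This also holds for $q=0$, with $N_0=1$.

There are $q!/(q_1!\cdots q_m!)$ words of length $q$ with letter multiplicities $q_1,\ldots,q_m$, so
\[
\sum_{q\ge0}N_q\frac{t^q}{q!}=\Big(\sum_{r\ge0,\ r\ne1}\frac{t^r}{r!}\Big)^m=(e^t-t)^m.
\]
All terms here are nonnegative. Multiplying (\ref{e:moment}) by $t^q/q!$ and summing over even $q$ completes the proof.
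\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\mu_{k-1}\ge0$, we may assume that $\epsilon<1$. Let $\delta=\epsilon/k$ and $t=2\delta/3$. As $0<t<1$, the exponential series gives
\[
e^t-t\le1+(e-2)t^2\le e^{3t^2/4}.
\]
By Theorem \ref{t:gap}, the event $\mu_{k-1}(Y_{A,k})<(1-\epsilon)m$ forces $\nu(A)>\delta m$. Markov's inequality and Proposition \ref{p:cosh} thus imply
\begin{equation}
\label{e:tail}
\Pr\big[\,\mu_{k-1}(Y_{A,k})<(1-\epsilon)m\,\big]\le\frac{D\,e^{3mt^2/4}}{\cosh(t\delta m)}
<2D\,e^{3mt^2/4-t\delta m}=2D\exp\Big(-\frac{\epsilon^2m}{3k^2}\Big).
\end{equation}
By the choice of $m$ the last expression is at most $2D^{-2}$, and $2D^{-2}\le 2/n$ by (\ref{e:rep}).
\end{proof}

\section{Concluding Remarks}
\label{s:con}

The value of $m$ entered only in the last line of the proof, so (\ref{e:tail}) holds for all $1\le m\le n$ and $0<\epsilon<1$.

The group entered Section \ref{s:gap} only through the degrees and the matrix $B$. Let $X$ be any complex on $k+1$ nonempty classes whose simplices meet each class at most once, and which contains every such set of at most $k$ vertices. For $\tau\in X(k-2)$ let $K_\tau$ be the biadjacency matrix of the link of $\tau$, and let $J_\tau$ be the all-ones matrix of the same shape. If every $(k-1)$-simplex lies in at least $m$ simplices of dimension $k$, then the same argument, applied to $L^++pL^-$, gives
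\[
\mu_{k-1}(X)\ge m-k\max_{\tau\in X(k-2)}\|K_\tau-pJ_\tau\|\qquad(0\le p\le1).
\]

Both halves of the proof depend on Euclidean norms. They do not address the conjectures of \cite{M} on the coboundary expansion of $Y_{A,k}$ over $\mathbb{F}_2$.

\end{document}
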